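\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Qscr}{\mathcal{Q}}
\newcommand{\Rscr}{\mathcal{R}}
\newcommand{\Tscr}{\mathcal{T}}

\title{Frobenius summands of the Pl\"ucker ring via socles}
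\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raedschelders, \v{S}penko and Van den Bergh decomposed the homogeneous coordinate ring $R$ of $\Gr(2,n)$, in any characteristic $p>0$, into indecomposable graded $R^p$-modules. We give a short new proof of their theorem, including all degrees and multiplicities and with no restriction on $p$.

The original argument rests on a formality theorem for Tate cohomology and on a theory of equivariant syzygies. We replace both by a dimension count for the socle of a module over the Frobenius kernel of $\SL_2$, followed by an application of Kempf vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Frobenius summands}
A graded domain $R$ of characteristic $p$ is a module over its subring $R^p$ of $p$-th powers. The indecomposable summands of this module are called the Frobenius summands of $R$, and there are few rings for which they are known explicitly. Among them are the following.
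\begin{enumerate}
\item[(i)] For invariant rings of linearly reductive groups they are modules of covariants \cite{SV}.
\item[(ii)] For quadrics they are free modules and spinor modules \cite{Langer,Achinger}.
\item[(iii)] For the Pl\"ucker ring of $\Gr(2,n)$, an invariant ring of $\SL_2$, they were determined by Raedschelders, \v{S}penko and Van den Bergh \cite{RSV1}. Here modules of covariants no longer suffice.
\end{enumerate}
Result (iii) is the first step in the proof that the Pl\"ucker ring has finite F-representation type for $p\ge\max\{n-2,3\}$ \cite{RSV2}, and it underlies Lyle's recent computation of F-signatures \cite{Lyle}. The purpose of this paper is to prove (iii) by a more direct method.

\subsection{Main results}\label{sec:results}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $V$ have basis $x,y$ and let $F$ have basis $e_1,\dots,e_n$, where $n\ge4$. Put
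\[
G=\SL(V),\qquad S=\Sym(F\otimes V)=k[x_1,y_1,\dots,x_n,y_n],\qquad R=S^G.
\]
Then $R$ is the Pl\"ucker ring of $\GG=\Gr(2,n)$, with its generators in degree $2$.

Two families of modules appear in the answer. The first consists of the modules of covariants $T\{j\}=(T(j)\otimes S)^G$, where $T(j)$ is the indecomposable tilting module of highest weight $j$. For the second, let
\[
\partial_x,\partial_y:\wedge^jF\otimes S(-j)\longrightarrow\wedge^{j-1}F\otimes S(-j+1)
\]
be the Koszul differentials of the sequences $(x_\ell)$ and $(y_\ell)$, and put
\begin{equation}\label{eq:Z}
Z_j=\ker\partial_x\cap\ker\partial_y,\qquad K_j=Z_j(j+2),\qquad K\{j\}=K_j^G.
\end{equation}
Thus $Z_j$ is the kernel of the $G$-equivariant map $x\otimes\partial_y-y\otimes\partial_x$. Finally, put $\epsilon_j=0$ for even $j$ and $\epsilon_j=p-2$ for odd $j$. A superscript $\Fr$ denotes transport along $R\cong R^p$, which multiplies degrees by $p$.

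\begin{theorem}[{\cite[Theorem 1.4]{RSV1}}]\label{th:list}
The graded $R^p$-module $R$ has exactly the following indecomposable summands:
\begin{enumerate}
\item $R^p(-d)$, for $d$ even and $0\le d\le 2n(p-1)$;
\item $T\{j\}^{\Fr}(-d)$, for $1\le j\le n-3$, $d\equiv jp\ (2)$ and
\[
p(j+2)-2\le d\le p(2n-2-j)-2n+2,
\]
a range which is nonempty if and only if $p\ge1+\lceil j/(n-2-j)\rceil$;
\item $K\{j\}^{\Fr}(-d)$, for $1\le j\le n-3$, $d$ even and
\[
p(j+2)+\epsilon_j\le d\le p(j+2)+n(p-2)-\epsilon_{n+j}.
\]
\end{enumerate}
\end{theorem}

Item (3) combines the four parity cases of loc.\ cit. We prove the theorem in its strongest form, which is an equivariant decomposition with explicit multiplicities (Theorem \ref{th:main}). The decompositions of $R$ and of $\Fr_*\Oscr_\GG$ are read off from it in \S\ref{sec:R}. The applications in \cite{RSV1} to tilting bundles and noncommutative resolutions are not revisited here.

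\subsection{Proof outline}
As in \cite{RSV1}, we decompose $S^{G_1}$, where $G_1$ is the Frobenius kernel of $G$. Let $E\subset k[x,y]$ be the $p$-th Veronese subring.

The case $p=2$ shows what to expect. Then $E$ has basis $1,xy$ over $k[x^2,y^2]$, and the two root vectors of $\mathfrak{sl}_2$ send $xy$ to $x^2$ and $y^2$. So $E^{\otimes n}$ is the exterior algebra $\wedge F\otimes S^p$, on which the root vectors act as the two Koszul differentials. Its invariants are visibly $\bigoplus_jZ_j^{\Fr}$. For general $p$ we proceed in three steps.
\begin{enumerate}
\item Tilting modules that are projective over $G_1$ split off from $S$ \emph{before} invariants are taken (\S\ref{sec:split}). This reduces the problem to a summand $X$ of $E^{\otimes n}$. It is filtered by the modules $\wedge^jF\otimes L(\epsilon_j)\otimes S^p$, where $L(i)=S^iV$ (\S\ref{sec:veronese}).
\item Neighbouring layers of $X$ are glued by the Koszul differentials. Hence the $G_1$-socle of a fibre of $X$ at a matrix of rank two has length at most $2^{n-2}$. The fibre has dimension $2^{n-1}p$, and the injective hull of a simple module has dimension at most $2p$. So the bound is attained (\S\ref{sec:socle}).
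\item Consequently the invariants are iterated extensions of the $Z_j^{\Fr}$ over the locus of rank two. These extensions split by Kempf vanishing on $\GG$ (\S\ref{sec:standard}).
\end{enumerate}

\subsection{Relation with earlier work}
The proof in \cite[\S\S7--13, Appendix B]{RSV1} computes all the higher cohomology $H^i(G_1,S)$, using Tate cohomology for a Borel subgroup and a version of the Andersen--Jantzen spectral sequence. It shows that $\tau_{\ge1}\mathrm{RHom}_{G_1}(k,S)$ is formal, and recovers $S^{G_1}$ through a theory of equivariant stable syzygies. This last step needs tilt-free resolutions, a theorem of van der Kallen on good filtrations, and the Gorenstein property of $R$. The free part is then found by a separate Tor computation and a combinatorial cancellation. None of these ingredients is used below. The papers \cite{RSV2,Lyle} build on the original method, and we know of no other proof for general $n$.

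The statements, the modules $K_j$, the passage to $G_1$-invariants and the symmetry \eqref{eq:symmetry} are due to \cite{RSV1}. The elementary determination of degrees in \S\ref{sec:degrees} is a condensed form of \cite[\S14]{RSV1}. We prove everything we need from that paper.

That $L(p-2)$ behaves as an odd line modulo negligible modules is familiar from the Verlinde category \cite{GK,GM,Ostrik}. Socle series for the Frobenius kernel of the ambient group were applied to $\Fr_*\Oscr_{G/P}$ by Kaneda \cite{Kaneda}, and socles of constant dimension are used to construct bundles on Grassmannians in \cite{CFP}. Our use of Kempf vanishing is as in \cite{BLV}. What is new here is the reduction to $X$ and the count in step (2).

\section{Notation and conventions}
Unadorned tensor products are over $k$. Modules over graded rings are graded, and maps between them have degree zero. We put $M(-d)_e=M_{e-d}$, and an ungraded representation is placed in degree zero. All points are closed, and $M(u)$ is the fibre of $M$ at a point $u$.

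\medskip

We write $A=S^p=k[x_1^p,y_1^p,\dots,x_n^p,y_n^p]$ and $G^{(1)}=G/G_1$. The group $G_1$ acts trivially on $A$, and $A^G=R^p$. The Frobenius morphism gives an equivalence $M\mapsto M^{\Fr}$ from $(G,S)$-modules to $(G^{(1)},A)$-modules concentrated in degrees $p\ZZ$. The modules $T(j)$ and $Z_j$ are defined over $\mathbb F_p$, so we may use the $k$-linear substitution $x_\ell\mapsto x_\ell^p$, $y_\ell\mapsto y_\ell^p$ for this purpose. We use it also to identify $\Spec A$ with $\Spec S$.

\medskip

For an $A$-module $M$ we put $\bar M=M/A_{>0}M$. We write $P=k[x,y]$, so that $S=P^{\otimes n}$, and we use the same bar notation for $P^p$-modules.

\section{Preliminaries}
\subsection{Tilting modules for $\SL_2$}
The following facts are standard. See \cite[II.3, II.4, II.E]{Jantzen}, \cite{Donkin} and \cite[\S1]{DH}.
\begin{enumerate}
\item[(T1)] Tilting modules are closed under summands, duals and tensor products, and they are determined by their characters. A tilting module with highest weight $q$ has $T(q)$ as a summand. Extensions between tilting modules split. If $T$ is tilting, then $T\otimes S$ has a good filtration, so $H^1(G,T\otimes S)=0$.
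\item[(T2)] For $0\le i\le p-1$ we have $T(i)=L(i)=S^iV$. These modules are self-dual, and they restrict to the $p$ distinct simple $G_1$-modules. Projective and injective $G_1$-modules coincide and form a tensor ideal, which contains $\St=L(p-1)$.
\item[(T3)] For $1\le b\le p-1$, the module $T(p-1+b)$ restricts to the $G_1$-injective hull of $L(p-1-b)$. Its character is $(z^b+z^{-b})\ch\St$, so its dimension is $2p$.
\item[(T4)] If $p-1\le q_0\le2p-2$ and $q_1\ge0$, then $T(q_0+pq_1)\cong T(q_0)\otimes T(q_1)^{\Fr}$.
\end{enumerate}
A tilting module is \emph{negligible} if it is projective over $G_1$. By (T2)--(T4), $T(q)$ is negligible exactly when $q\ge p-1$, and for such $q$
\begin{equation}\label{eq:invT}
T(q)^{G_1}\cong
\begin{cases}
T(j)^{\Fr}&\text{if $q=(j+2)p-2$ with $j\ge0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Homogeneous bundles}\label{sec:kempf}
We regard $\GG$ as the variety of two-dimensional quotients of $F$. Let $0\to\Rscr\to F\otimes\Oscr\to\Qscr\to0$ be the tautological sequence, so that $\Oscr(1)=\det\Qscr=\det\Rscr^\vee$.

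For integers $\lambda_1\ge\dots\ge\lambda_{n-2}$ let $\Sigma^\lambda$ be the corresponding Schur functor applied to $\Rscr^\vee$. Its cohomology is that of the line bundle of weight $(\lambda,0,0)$ on the flag variety of $\GL_n$. Hence $H^0(\GG,\Sigma^\lambda)=0$ if $\lambda_{n-2}<0$, and by Kempf's theorem $H^1(\GG,\Sigma^\lambda)=0$ if $\lambda_{n-2}\ge0$. In every characteristic, $\Sigma^\lambda\otimes\Sigma^\nu$ is filtered by bundles $\Sigma^\kappa$ with the Littlewood--Richardson multiplicities. See \cite[\S2]{BLV} and \cite[II.2.6, II.4.5]{Jantzen}.

\section{Statement of the decomposition theorem}
The algebra $\bar P=k[x,y]/(x^p,y^p)$ has a perfect invariant pairing into its top degree $2p-2$. Therefore
\begin{equation}\label{eq:Pbar}
\bar P_i\cong\bar P_{2p-2-i}\cong L(i)\qquad(0\le i\le p-1),
\end{equation}
and $\bar S=\bar P^{\otimes n}$ is a graded tilting module. So is $B^{\otimes n}$, where
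\[
B=\bigoplus_{i=0}^{p-2}L(i)(-i).
\]
Let $m(q,d)$ be the multiplicity of the summand $T(q)$ in $\bar S_d$. For $q\le p-2$, let $c(q,d)$ be the multiplicity of the summand $L(q)$ in $(B^{\otimes n})_d$. Put
\[
\mu(j,d)=
\begin{cases}
m((j+2)p-2,d)&\text{if $j\ge1$,}\\
m(2p-2,d)+c(0,d)+c(0,2n(p-1)-d)&\text{if $j=0$.}
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 6.2]{RSV1}}]\label{th:main}
For all $p$ and all $n\ge4$, the graded $(G^{(1)},S^p)$-module $S^{G_1}$ is isomorphic to
\[
\bigoplus_{j=1}^{n-3}\bigoplus_dK_j^{\Fr}(-p(j+2)-d)^{\oplus c(\epsilon_j,d)}
\;\oplus\;
\bigoplus_{j=0}^{n-3}\bigoplus_d\bigl(T(j)^{\Fr}\otimes S^p\bigr)(-d)^{\oplus\mu(j,d)}.
\]
\end{theorem}

\begin{remark}
This is the formula of \cite{RSV1} with equal summands collected. In the notation used there, $Z_j$ is $K_j^u$. The number $c(q,d)$ is the sum of the $n_t$ with $(q_t,d_t)=(q,d)$, and $m(q,d)$ is the sum of the $n_t$ over the pairs $(t,\mathfrak s)$ with $(q_t,d_t^{\mathfrak s})=(q,d)$. The last two terms of $\mu(0,d)$ correspond to the two constant sign sequences.
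\end{remark}

\section{The standard modules on the locus of rank two}\label{sec:standard}
A point $u\in\Spec S$ is a linear map $F\to k^2$, sending $e_\ell$ to $u_\ell=(x_\ell(u),y_\ell(u))$. Let $U$ be the open set where this map is surjective. Its complement has codimension $n-1\ge2$. So if $M$ is the kernel of a map between finite free $S$-modules, then
\begin{equation}\label{eq:hartogs}
M=\Gamma(U,M).
\end{equation}
At $u\in U$, the maps $\partial_x$ and $\partial_y$ are contractions with two independent linear forms, and their common kernel is $\wedge^j\ker u$. Hence $Z_j|_U$ is the subbundle of $\wedge^jF\otimes\Oscr_U$ with these fibres. It is zero for $j>n-2$.

The variety $U$ is a principal $G$-bundle over the punctured cone $\Spec R\setminus\{0\}$. By descent, a graded $G$-equivariant vector bundle on $U$ is therefore the same as a pair of vector bundles on $\GG$, given by the invariant sections of even and of odd degree. This equivalence is exact. It takes the grading shift $(2)$ to $-\otimes\Oscr(1)$, and it takes $Z_j(j)|_U$ to the pair $(\wedge^j\Rscr,0)$. Since $\det\Rscr=\Oscr(-1)$, we obtain in particular
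\begin{equation}\label{eq:ends}
Z_0=S,\qquad Z_{n-2}\cong S(-n).
\end{equation}

\begin{lemma}\label{lem:ext}
For $0\le a<b\le n-2$, every exact sequence
\[
0\to Z_a|_U\to\mathcal E\to Z_b|_U\to0
\]
of graded $G$-equivariant bundles splits.
\end{lemma}

\begin{proof}
If $b-a$ is odd, the two ends have different parity and there is nothing to prove. If $b-a=2r$, the extension is classified by an element of $H^1$ of the bundle
\begin{equation}\label{eq:hom}
\wedge^b\Rscr^\vee\otimes\wedge^a\Rscr\otimes\Oscr(r)\cong
\wedge^b\Rscr^\vee\otimes\wedge^{n-2-a}\Rscr^\vee\otimes(\det\Rscr^\vee)^{r-1}.
\end{equation}
As $r\ge1$, this bundle is filtered by bundles $\Sigma^\lambda$ with $\lambda_{n-2}\ge0$. Its $H^1$ vanishes by \S\ref{sec:kempf}.
\end{proof}

The next lemma is needed only to know that the summands we find are indecomposable and distinct.

\begin{lemma}\label{lem:indec}
The $(G,S)$-modules $T(j)\otimes S$ for $j\ge0$ and $K_j$ for $1\le j\le n-3$ are indecomposable, and no two of them are isomorphic up to shift. The same holds for the $R$-modules $T\{j\}$ and $K\{j\}$.
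\end{lemma}

\begin{proof}
By descent and \eqref{eq:hartogs}, taking $G$-invariants is fully faithful on these modules and their shifts. So it suffices to treat the $(G,S)$-modules.

The endomorphism ring of $T(j)\otimes S$ is the local ring $\End_G(T(j))$. That of $K_j$ is $H^0$ of the bundle \eqref{eq:hom} with $a=b=j$ and $r=0$. This bundle is filtered by one copy of $\Oscr$ and by bundles $\Sigma^\lambda$ with $\lambda_{n-2}=-1$. Hence $\End(K_j)=k$.

The modules $T(j)\otimes S$ are distinguished from each other by their ranks. The $K_j$ are distinguished from each other by the slope $-j/(n-2)$ of $\wedge^j\Rscr$, taken modulo $\ZZ$. It remains to see that $Z_j$ is not free. If it were, then by comparing determinants its generators would have average degree $j+2j/(n-2)<j+2$. But $Z_j$ vanishes in degrees $<j+2$, because $\partial_y$ is injective on $\wedge^jF\otimes k[x_1,\dots,x_n]$ and $\partial_x$ is injective on $\wedge^jF\otimes k[y_1,\dots,y_n]$.
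\end{proof}

\section{Splitting off negligible summands}\label{sec:split}
This section is valid for all $n\ge1$, so it also applies with $P^p$ in place of $A$.

Call a graded $(G,A)$-module $M$ \emph{admissible} if it is free of finite rank over $A$ and $\bar M$ is tilting. Admissible modules are closed under summands, duals and tensor products over $A$. Let $\Phi_dM$ be the submodule generated by the elements of degree $\le d$. This filtration is preserved by all maps, and
\begin{equation}\label{eq:layers}
\Phi_dM/\Phi_{d-1}M\cong\bar M_d\otimes A(-d).
\end{equation}

\begin{lemma}\label{lem:split}
Let $M$ be admissible, and let $\bar M=D\oplus N$ be a decomposition of graded representations with $N$ negligible. Then it lifts to a decomposition $M=M'\oplus M''$ with $M''\cong N\otimes A$.
\end{lemma}

\begin{proof}
Let $N'$ be any negligible module. It has no higher $G_1$-cohomology, so
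\[
H^1(G,N'\otimes A)=H^1(G^{(1)},(N')^{G_1}\otimes A)=0
\]
by \eqref{eq:invT} and (T1). Taking $N'=N^*\otimes\bar M_d$ and using \eqref{eq:layers}, we get $\Ext^1_G(N,A_{>0}M)=0$. So the inclusion $N\to\bar M$ lifts to a map $\iota:N\otimes A\to M$.

The same argument, applied to the dual of $M$, lifts the projection $\bar M\to N$ to a map $\rho:M\to N\otimes A$. The composite $\rho\iota$ is the identity modulo $A_{>0}$, and so it is invertible. Take $M'=\ker\rho$ and $M''=\operatorname{im}\iota$.
\end{proof}

Thus every admissible module can be written as
\begin{equation}\label{eq:core}
M\cong M^\circ\oplus(N\otimes A),
\end{equation}
where $N$ is the negligible part of $\bar M$. By the Krull--Schmidt theorem, $M^\circ$ is unique up to isomorphism. We write $M_1\sim M_2$ if $M_1^\circ\cong M_2^\circ$.

For $N$ negligible and $M$ admissible, the lemma gives $N\otimes M\cong(N\otimes\bar M)\otimes A$. Hence $\sim$ is compatible with tensor products over $A$. By extension of scalars, it is also compatible with tensor products over $k$ of $n$ admissible $P^p$-modules.

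\section{Reduction to the Veronese subring}\label{sec:veronese}
For $0\le i\le p-1$ let $P_{[i]}=\bigoplus_{r\ge0}P_{i+rp}$. These $P^p$-modules are admissible by \eqref{eq:Pbar}. The module $P_{[p-1]}$ is generated in a single degree, so it is a shift of $\St\otimes P^p$. We put
\[
E=P_{[0]},\qquad\Pi=L(p-2),\qquad\Pi_j=L(\epsilon_j).
\]
Then $\bar E$ consists of $k$ in degree $0$ and $\Pi$ in degree $p$.

\begin{lemma}\label{lem:one}
For $0\le i\le p-2$, the module $L(i)\otimes\Pi$ is the direct sum of $L(p-2-i)$ and a negligible module. Moreover $P\sim B\otimes E$.
\end{lemma}

\begin{proof}
Multiplication in $P$ gives an exact sequence of free $P^p$-modules
\[
0\to P_{i-1}\otimes P_{[p-1]}\xrightarrow{\ x\otimes y-y\otimes x\ }P_i\otimes E\to P_{[i]}\to0,
\]
in which we suppress the shifts. In each degree it is the usual Clebsch--Gordan sequence. Its reduction modulo $P^p_{>0}$ is an exact sequence of tilting modules, and hence splits. The left term of the reduction is the negligible module $P_{i-1}\otimes\St$. The part of degree $p+i$ gives the first claim.

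By Lemma \ref{lem:split} the splitting lifts to a decomposition $P_i\otimes E=M'\oplus M''$. The map $M'\to P_{[i]}$ is an isomorphism, because its reduction is. So $P_{[i]}\sim L(i)(-i)\otimes E$. Now sum over $i$ and use $P_{[p-1]}\sim0$.
\end{proof}

By the lemma we may fix, once for each $j$, a decomposition
\begin{equation}\label{eq:powers}
\Pi^{\otimes j}=\Pi_j\oplus N_j,\qquad N_j\text{ negligible}.
\end{equation}
The reduction of the admissible $A$-module $E^{\otimes n}$ lives in the degrees $jp$ with $0\le j\le n$. In degree $jp$ it has one copy of $\Pi^{\otimes j}$ for each subset $J=\{\ell_1<\dots<\ell_j\}$ of the $n$ factors. Labelling this copy by $e_J=e_{\ell_1}\wedge\dots\wedge e_{\ell_j}$, we identify the part of degree $jp$ with $\wedge^jF\otimes\Pi^{\otimes j}$.

Let $X\subset E^{\otimes n}$ be a summand lifting $\bigoplus_j\wedge^jF\otimes\Pi_j$, as provided by Lemma \ref{lem:split} and \eqref{eq:powers}. Put $X^j=\Phi_{jp}X$. Then
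\begin{equation}\label{eq:X}
S\sim B^{\otimes n}\otimes X,\qquad X^j/X^{j-1}=\wedge^jF\otimes\Pi_j\otimes A(-jp).
\end{equation}

\section{A socle computation}\label{sec:socle}
In this section we prove the following result.

\begin{proposition}\label{prop:socle}
For $0\le q\le p-2$ there is an isomorphism of graded $(G^{(1)},A)$-modules
\[
(L(q)\otimes X)^{G_1}\cong\bigoplus_{0\le j\le n-2,\ \epsilon_j=q}Z_j^{\Fr}.
\]
\end{proposition}

Since $G_1$ acts trivially on $A$, the fibres $X^j(u)$ are $G_1$-modules. We study these first. Here $\Hom$, $\Ext$ and $\soc$ are always taken over $G_1$.

\subsection{Gluing neighbouring layers}
For $j\ge1$, the exact sequence
\[
0\to\wedge^{j-1}F\otimes\Pi_{j-1}\to X^j(u)/X^{j-2}(u)\to\wedge^jF\otimes\Pi_j\to0
\]
has a connecting map
\[
\delta_j:\wedge^jF=\Hom(\Pi_j,\wedge^jF\otimes\Pi_j)\longrightarrow\wedge^{j-1}F\otimes\Ext^1(\Pi_j,\Pi_{j-1}).
\]

\begin{lemma}\label{lem:koszul}
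For $u\in U$ we have $\ker\delta_j=\wedge^j\ker u$.
\end{lemma}

\begin{proof}
We begin with one factor. For $v\in\Spec P^p=k^2$, let $\xi(v)\in\Ext^1(\Pi,k)$ be the class of $0\to k\to E(v)\to\Pi\to0$. This sequence is the pushout of
\[
0\to kx^p\oplus ky^p\to P_p\to\Pi\to0
\]
along evaluation at $v$, so $\xi$ is linear in $v$. The nilpotent operator $f=y\,\partial/\partial x\in\mathfrak{sl}_2$ satisfies $f^{p-1}(x^{p-1}y)=-y^p$. On the other hand $f^{p-1}$ kills $k\oplus\Pi$, since both summands have dimension at most $p-1$. Hence $\xi(v)\ne0$ if $y^p(v)\ne0$, and symmetrically if $x^p(v)\neq0$. So $\xi$ is injective.

As $k$ is a summand of $\Pi\otimes\Pi$, tensoring with $\Pi$ is injective on $\Ext^1$. Therefore the map
\[
\xi_j:k^2\to\Ext^1(\Pi^{\otimes j},\Pi^{\otimes(j-1)})=\Ext^1(\Pi_j,\Pi_{j-1}),\qquad v\mapsto\xi(v)\otimes1,
\]
is injective too. The identification of the two $\Ext$ groups comes from \eqref{eq:powers}.

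Next consider the flip $\tau$ of $\Pi\otimes\Pi=k\oplus N_2$. By Schur's lemma the summand $k$ is spanned by $(x\otimes y-y\otimes x)^{p-2}$. On this vector $\tau$ acts by $(-1)^{p-2}$, which equals $-1$ in $k$ for every $p$. So $\tau+1$ factors through the projective module $N_2$. It follows that each adjacent transposition acts by $-1$ on $\Ext^1(\Pi^{\otimes j},-)$.

Now consider the extension between the layers $j$ and $j-1$ of
\[
E^{\otimes n}(u)=E(u_1)\otimes\dots\otimes E(u_n).
\]
Let $J=\{\ell_1<\dots<\ell_j\}$. The component of the extension class from $e_J$ to $e_{J'}$ vanishes unless $J'=J\setminus\{\ell_a\}$ for some $a$. In that case it is represented by
\[
\Pi^{\otimes(a-1)}\otimes E(u_{\ell_a})\otimes\Pi^{\otimes(j-a)}.
\]
Moving the $a$-th factor to the front is the identity on the submodule $\Pi^{\otimes(j-1)}$. On the quotient $\Pi^{\otimes j}$ it is a product of $a-1$ adjacent transpositions. So this component equals $(-1)^{a-1}\xi_j(u_{\ell_a})$.

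Since $X$ is a filtered direct summand of $E^{\otimes n}$ lifting \eqref{eq:powers}, we conclude that
\[
\delta_j(e_J)=\sum_{a=1}^j(-1)^{a-1}e_{J\setminus\{\ell_a\}}\otimes\xi_j(u_{\ell_a}).
\]
This says that $\delta_j$ is the map $(\partial_x,\partial_y)$, evaluated at $u$, followed by the injection $1\otimes\xi_j$.
\end{proof}

\subsection{Counting dimensions}
The quotient $\soc X^j(u)/\soc X^{j-1}(u)$ embeds in the layer $\wedge^jF\otimes\Pi_j$. Its image is $W_j\otimes\Pi_j$ for a subspace $W_j\subset\wedge^jF$.

\begin{lemma}\label{lem:count}
For $u\in U$ and $0\le j\le n$ we have $W_j=\wedge^j\ker u$.
\end{lemma}

\begin{proof}
The socle is semisimple, so an element of $W_j$ lifts to a map $\Pi_j\to X^j(u)$. Thus $W_j\subset\wedge^j\ker u$, by Lemma \ref{lem:koszul} for $j\ge1$ and trivially for $j=0$. The length $s$ of $\soc X(u)$ therefore satisfies
\[
s=\sum_j\dim W_j\le\sum_j\binom{n-2}{j}=2^{n-2}.
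\]
On the other hand, $X(u)$ embeds in the injective hull of its socle, which has dimension $2ps$ by (T3). The even layers of $X(u)$ have total dimension $2^{n-1}$, and the odd layers have total dimension $2^{n-1}(p-1)$. Hence
\[
2ps\ge\dim X(u)=2^{n-1}p.
\]
So $s=2^{n-2}$, and all the inclusions are equalities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:socle}}
Put
\[
Y^j=\Hom(L(q),X^j)=(L(q)\otimes X^j)^{G_1}.
\]
This is a $(G^{(1)},A)$-module concentrated in degrees $p\ZZ$. It is the kernel of a map of free $A$-modules, namely the action of a basis of $\mathfrak{sl}_2$ on $L(q)\otimes X^j$. At a point $u$, the kernel of that map is $\Hom(L(q),X^j(u))$. By Lemma \ref{lem:count} the dimension of this space does not depend on $u\in U$. Hence $Y^j|_U$ is a vector bundle with these fibres.

The quotient $Y^j/Y^{j-1}$ embeds equivariantly in
\[
\Hom(L(q),X^j/X^{j-1})=
\begin{cases}
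\wedge^jF\otimes A(-jp)&\text{if $q=\epsilon_j$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the first case its image over $U$ is the subbundle with fibres $W_j=\wedge^j\ker u$, which is $Z_j^{\Fr}|_U$. By Lemma \ref{lem:ext} and induction on $j$, we get
\[
Y^n|_U\cong\bigoplus_{\epsilon_j=q}Z_j^{\Fr}|_U.
\]
Taking sections and applying \eqref{eq:hartogs} to both sides finishes the proof.\qed

\section{Proof of the decomposition theorem}
By \eqref{eq:core} and \eqref{eq:X},
\begin{equation}\label{eq:S}
S\cong\bigoplus_{q\le p-2}\bigoplus_d(L(q)\otimes X)^\circ(-d)^{\oplus c(q,d)}
\;\oplus\;\bigoplus_{q\ge p-1}\bigoplus_d(T(q)\otimes A)(-d)^{\oplus m(q,d)}.
\end{equation}
For $q\le p-2$ the negligible part of $L(q)\otimes\Pi_j$ has no $G_1$-invariants. Indeed, by Schur's lemma $(L(q)\otimes\Pi_j)^{G_1}$ vanishes unless $q=\epsilon_j$, and in that case it is the trivial summand of $\Pi_j\otimes\Pi_j$. So $(L(q)\otimes X)^\circ$ and $L(q)\otimes X$ have the same $G_1$-invariants.

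Taking $G_1$-invariants in \eqref{eq:S}, and using Proposition \ref{prop:socle} and \eqref{eq:invT}, we obtain
\begin{equation}\label{eq:uniform}
S^{G_1}\cong\bigoplus_{j=0}^{n-2}\bigoplus_dZ_j^{\Fr}(-d)^{\oplus c(\epsilon_j,d)}
\;\oplus\;\bigoplus_{j\ge0}\bigoplus_d\bigl(T(j)^{\Fr}\otimes A\bigr)(-d)^{\oplus m((j+2)p-2,d)}.
\end{equation}

It remains to rewrite this formula. The weights of $\bar S$ are at most $n(p-1)$, so only $j\le n-3$ contributes to the second sum. In the first sum we have $Z_j^{\Fr}=K_j^{\Fr}(-p(j+2))$, and by \eqref{eq:ends} the terms with $j=0$ and $j=n-2$ are free.

By Lemma \ref{lem:one}, tensoring with $\Pi$ reverses the order of the summands of $B$, up to negligible modules. Doing this in all $n$ factors gives
\begin{equation}\label{eq:symmetry}
c(\epsilon_j,d)=c(\epsilon_{n+j},n(p-2)-d).
\end{equation}
So $A(-d)$ occurs $c(0,d)$ times for $j=0$, and it occurs
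\[
c(\epsilon_{n-2},d-np)=c(0,2n(p-1)-d)
\]
times for $j=n-2$. These are the last two terms of $\mu(0,d)$. This proves Theorem \ref{th:main}.\qed

\begin{remark}
For any tilting module $T$, the same proof gives \eqref{eq:uniform} for $(T\otimes S)^{G_1}$, with $c$ and $m$ computed from $T\otimes B^{\otimes n}$ and $T\otimes\bar S$. Compare \cite[\S5]{RSV2}.
\end{remark}

\section{Degrees of the summands}\label{sec:degrees}
We now determine which of the multiplicities are nonzero.

\begin{lemma}\label{lem:degrees}
\leavevmode
\begin{enumerate}
\item We have $c(\epsilon_j,d)\ne0$ if and only if $d\equiv\epsilon_j\ (2)$ and $\epsilon_j\le d\le n(p-2)-\epsilon_{n+j}$.
\item Let $q\ge p-1$. We have $m(q,d)\ne0$ if and only if $d\equiv q\ (2)$ and $q\le d\le2n(p-1)-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every weight of $\bar S_d$ or of $(B^{\otimes n})_d$ is at most $d$ and has the parity of $d$. Together with \eqref{eq:symmetry} and the isomorphism $\bar S_d\cong\bar S_{2n(p-1)-d}$ from \eqref{eq:Pbar}, this shows that the conditions are necessary.

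Let $d$ be as in (1). We can write $d=l(p-2)+2r$ with $l\equiv j\ (2)$, $0\le l\le n-2$ and $0\le r\le p-2$. Then $\Pi^{\otimes l}\otimes L(r)\otimes L(r)$ is a summand of $(B^{\otimes n})_d$. Since $\dim L(r)$ is prime to $p$, the module $L(r)\otimes L(r)$ has $k$ as a summand. Hence $\Pi_j$ is a summand of $(B^{\otimes n})_d$.

In (2) we may assume by symmetry that $d\le n(p-1)$. Write $d=l(p-1)+b$ with $0\le b\le p-1$, and put $H_d=\St^{\otimes l}\otimes L(b)$. This module depends only on $d$. It is a summand of $\bar S_d$, and it has $T(d)$ as a summand by (T1). So it suffices to show that $H_{d-2}$ is a summand of $H_d$ whenever $d\ge p+1$.

Choose $b\ge1$. Then $l\ge1$, and $l\ge2$ if $b=1$. The claim now follows from the isomorphisms
\begin{align*}
\St\otimes L(b)&\cong\bigl(\St\otimes L(b-2)\bigr)\oplus T(p-1+b)\qquad(2\le b\le p-1),\\
\St\otimes\St\otimes L(1)&\cong\bigl(\St\otimes L(p-2)\bigr)^{\oplus2}\oplus T(2p-1).
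\end{align*}
These hold because in each case the two sides are tilting modules with the same character, by (T3) and (T4).
\end{proof}

\section{The invariant ring and the Grassmannian}\label{sec:R}
Since $R=(S^{G_1})^{G^{(1)}}$, Theorem \ref{th:main} and Lemma \ref{lem:indec} give the following.

\begin{theorem}[{\cite[Theorem 15.1]{RSV1}}]\label{th:R}
The decomposition of $R$ into indecomposable graded $R^p$-modules is
\[
R\cong\bigoplus_{j=1}^{n-3}\bigoplus_dK\{j\}^{\Fr}(-p(j+2)-d)^{\oplus c(\epsilon_j,d)}
\;\oplus\;\bigoplus_{j=0}^{n-3}\bigoplus_dT\{j\}^{\Fr}(-d)^{\oplus\mu(j,d)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:list}]
Item (3) follows from Lemma \ref{lem:degrees}(1), since $\epsilon_j\equiv jp\ (2)$. Item (2) is Lemma \ref{lem:degrees}(2) with $q=(j+2)p-2$. The range there is nonempty exactly when $q\le n(p-1)$, that is, when $p(n-2-j)\ge n-2$.

For item (1), the term $m(2p-2,d)$ of $\mu(0,d)$ is nonzero for the even $d$ between $2p-2$ and $2n(p-1)-(2p-2)$. The other two terms supply the remaining even $d$ in $[0,2n(p-1)]$, because $c(0,d)\ne0$ for even $d\in[0,2p-4]$. By Lemma \ref{lem:degrees} no other $d$ occurs.
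\end{proof}

Finally, let $\Tscr_j$ be the bundle on $\GG$ obtained from $\Qscr$ by means of the tilting $\GL_2$-module of highest weight $(j,0)$.

\begin{corollary}[{\cite[\S16.4]{RSV1}}]
We have
\[
\Fr_*\Oscr_\GG\cong\bigoplus_{j=1}^{n-3}\bigoplus_{r\in\ZZ}(\wedge^j\Rscr)(-r)^{\oplus c(\epsilon_j,(2r-j)p)}
\;\oplus\;\bigoplus_{j=0}^{n-3}\bigoplus_{r\in\ZZ}\Tscr_j(-r)^{\oplus\mu(j,(2r-j)p)}.
\]
\end{corollary}

\begin{proof}
The sheaf $\Fr_*\Oscr_\GG$ is associated with the $R^p$-module $\bigoplus_iR_{2pi}$. By the descent described in \S\ref{sec:standard}, the modules $Z_j^G$ and $T\{j\}$ live in the degrees $j+2i$, where they equal $\Gamma(\GG,(\wedge^j\Rscr)(i))$ and $\Gamma(\GG,\Tscr_j(i))$ respectively. So $(Z_j^G)^{\Fr}(-d)$ and $T\{j\}^{\Fr}(-d)$ meet the degrees $2p\ZZ$ only if $d=(2r-j)p$ for an integer $r$. They then contribute $(\wedge^j\Rscr)(-r)$ and $\Tscr_j(-r)$. Now apply Theorem \ref{th:R}.
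\end{proof}

\end{document}
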